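\documentclass[12pt]{article}
\def\C{\mathbf{C}}
\def\grad{\mathrm{grad}\,}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\p{\mathbf{p}}
\begin{document}
\title{Finiteness of tangent leaves\\ without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Eremenko and Gabrielov on
the leaves of a codimension one holomorphic lamination that are
tangent to a holomorphic map. One application of the Nullstellensatz
takes the place of Hironaka's theorem.
\end{abstract}

Let $W$ be a neighborhood of the origin in a complex Banach space.
By a holomorphic lamination of codimension one in $V=W\times\C$ we
mean a family of pairwise disjoint leaves $L_\lambda$, where
$L_\lambda$ is the graph of a holomorphic function
$f(\lambda,\cdot):W\to\C$. This includes the laminations of
\cite{EG}, and in particular the holomorphic motions of $\C$ over $W$.
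No assumption about the dependence on $\lambda$ will be needed.

Consider an open set $U\subset\C^n$ and a holomorphic map
$\gamma:U\to V$. A leaf $L$ is tangent to $\gamma$ at $\z\in U$ if
$\gamma(\z)\in L$ and $\gamma'(\z)$ maps $\C^n$ into the tangent
space of $L$ at $\gamma(\z)$.
\vspace{.1in}

\noindent
{\bf Theorem.} {\em For every compact set $K\subset U$, only finitely
many leaves are tangent to $\gamma$ at points of $K$.}
\vspace{.1in}

The case $n=1$, attributed to Douady, appears in
\cite[Lemma 9.1]{ALM}. Eremenko and Gabrielov \cite{EG} settled the
general case, which had been proposed by Avila. They turn the last
coordinate of $\gamma$ into a monomial by Hironaka's theorem, and then
estimate logarithmic derivatives by the Schwarz lemma. We know of no
other published proof for $n>1$.

Our Step 1 combines their first reduction with the normal family
argument of the $\lambda$-lemma \cite{MSS}. The set $X$ of Step 2
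comes from the theory of $b$-functions; see Kashiwara \cite{K}.
The estimate (\ref{3}) proved in that step is a form of
{\L}ojasiewicz's gradient inequality \cite{L} for holomorphic
functions. The usual proofs of this inequality rely on subanalytic
sets \cite{BM} or on desingularization \cite{F}. Closest to our
argument is the work of Lejeune-Jalabert and Teissier \cite{LT}, who
test inequalities on arcs and derive the gradient inequality from the
normalized blow-up of the Jacobian ideal. Here no blow-up or
normalization is needed, because roots of the functions defining the
tangent leaves directly give points of $X$ that tend to the origin.
From analytic geometry we use only the Nullstellensatz and the local
parametrization of analytic sets.
\vspace{.1in}

{\em Proof}. Suppose that infinitely many distinct leaves
$L_{\lambda_k}$ are tangent to $\gamma$, at points $\z_k\in K$.
After passing to a subsequence, translating and shrinking $U$, we
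have $\z_k\to0$, and $U$ is a ball centered at $0$.
\vspace{.1in}

1. Write $\gamma=(\phi,\psi)$, where $\psi$ takes values in $\C$, and
put $f_k(\z)=f(\lambda_k,\phi(\z))$. The leaves are disjoint, so
$f_j-f_k$ has no zeros in $U$ for $j\neq k$. By the chain rule,
tangency means that
\begin{equation}
\label{1}
\psi(\z_k)=f_k(\z_k),\qquad \grad\psi(\z_k)=\grad f_k(\z_k).
\end{equation}
The functions $(f_k-f_1)/(f_2-f_1)$, $k\geq3$, omit $0$ and $1$, so
they form a normal family by Montel's theorem. Since
$f_k(\z_k)\to\psi(0)$, we can pass to a subsequence of $(f_k)$ that
converges locally uniformly to a holomorphic function $f_\infty$ with
$f_\infty(0)=\psi(0)$. By Hurwitz's theorem, each
$f_j-f_\infty=\lim_k(f_j-f_k)$ has no zeros or vanishes identically.
The latter happens for at most one $j$, which we discard.
Subtracting $f_\infty$ from $\psi$ and from all $f_k$ preserves
(\ref{1}). So from now on the $f_k$ have no zeros and tend to $0$
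locally uniformly in $U$.
\vspace{.1in}

2. Let $Y$ be the analytic set of all
$(\z,s,\p)\in U\times\C\times\C^n$ such that
\begin{equation}
\label{2}
s\,\grad\psi(\z)=\psi(\z)\,\p,
\end{equation}
and let $X$ be the closure of $Y\setminus\{\psi=0\}$ in $Y$.
It contains the points $(\z_k,0,0)$, and hence the origin.
We apply to it the following classical fact, whose proof is
recalled at the end.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em Let $Y$ be an analytic subset of an open set
$\Omega\subset\C^m$, let $h$ be holomorphic in $\Omega$, and let $X$
be the closure of $Y\setminus\{h=0\}$ in $Y$. Then $X$ is analytic,
and for every $a\in X$ there is a holomorphic map $c$ of the unit
disc into $X$ with $c(0)=a$ and $h\circ c\not\equiv0$.}
\vspace{.1in}

Take any point of $X$ at which $\psi=0$, and let
$c(t)=(\z(t),s(t),\p(t))$ be the curve that the Lemma gives for this
point and $h=\psi$. The function $u(t)=\psi(\z(t))$ vanishes at $0$
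but not identically, so $u'/u$ has a pole at $0$. On the other hand,
(\ref{2}) shows that
$$s(t)\,\frac{u'(t)}{u(t)}=\sum_{j=1}^n p_j(t)\,z_j'(t)$$
is holomorphic. Therefore $s(0)=0$.

Thus $s$ vanishes on $X\cap\{\psi=0\}$. R\"uckert's Nullstellensatz
(\cite[Ch.~II, \S4]{D}, \cite[Ch.~III]{GR}) says that if a holomorphic
germ vanishes on the zero set of an ideal of germs, then some power
of it lies in that ideal. Apply this at the origin to the ideal
generated by $\psi$ and the equations of $X$. We obtain an integer
$N\geq1$ such that, on $X$, the germ $s^N$ is a holomorphic multiple
of $\psi$. Hence, for some constant $C$,
\begin{equation}
\label{3}
|s|^N\leq C\,|\psi(\z)|\quad
\mbox{for all $(\z,s,\p)\in X$ near the origin.}
\end{equation}
\vspace{.05in}

3. As $f_k$ has no zeros in the ball $U$, we can write
$f_k=g_k^{N+1}$ with $g_k$ holomorphic. Then $g_k\to0$ locally
uniformly, and so does $\grad g_k$. Consequently
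$$s_k=g_k(\z_k)\to0,\qquad \p_k=(N+1)\,\grad g_k(\z_k)\to0.$$
In this notation (\ref{1}) reads
$$\psi(\z_k)=s_k^{N+1}\neq0,\qquad \grad\psi(\z_k)=s_k^N\,\p_k.$$
So the points $(\z_k,s_k,\p_k)$ satisfy (\ref{2}), belong to $X$, and
tend to the origin. For large $k$, (\ref{3}) gives
$|s_k|^N\leq C|s_k|^{N+1}$, that is, $1\leq C|s_k|$. This contradicts
$s_k\to0$, and the theorem is proved.
\vspace{.2in}

{\em Proof of the Lemma}. This is the standard argument.
Since $X$ is closed, it is enough to work near a point $a\in X$,
which we take to be $0$. There $Y$ is a finite union of irreducible
germs. By the local parametrization theorem
(\cite[Ch.~II, \S4]{D}, \cite[Ch.~III]{GR}), each of them has a
representative $Z\subset Y$ with the following properties.
A linear projection restricts to a proper map $\pi$ of $Z$ onto a
polydisc $\Delta\subset\C^d$, with $\pi^{-1}(0)=\{0\}$. For some
holomorphic function $\delta\not\equiv0$ in $\Delta$, the set
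$Z'=\pi^{-1}(\{\delta\neq0\})$ is a connected complex manifold, dense
in $Z$, and $\pi:Z'\to\{\delta\neq0\}$ is a finite unramified
covering.

By the identity theorem on $Z'$, either $h\equiv0$ on $Z$, or
$Z\setminus\{h=0\}$ is dense in $Z$. Near $0$, the set $X$ is the
union of the sets $Z$ of the second kind, so it is analytic.

If $h(0)\neq0$, let $c$ be constant. Otherwise take a set $Z$ of the
second kind; then $d\geq1$. The product of the values of $h$ over a
fiber of the covering is a holomorphic function $\nu\not\equiv0$ on
$\{\delta\neq0\}$. It is locally bounded in $\Delta$, so it extends
holomorphically to $\Delta$ by Riemann's theorem. Choose
$e\in\Delta\setminus\{0\}$ such that $(\delta\nu)(te)\neq0$ for
$0<|t|<1$. Since the covering is finite, for some integer $q\geq1$
the map $t\mapsto t^qe$ lifts to a holomorphic map $c$ of the
punctured unit disc into $Z'$. By the choice of $e$, the function
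$h\circ c$ has no zeros. Finally, $c(t)\to0$ as $t\to0$, because
$\pi$ is proper and $\pi^{-1}(0)=\{0\}$. So $c$ extends
holomorphically to the disc, with $c(0)=0$.

\end{document}
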